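\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Sharp Metric Approximations of Consistent Path Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{consistent path system} $\cP$ on a set $V$ selects one path between every two points of $V$, in such a way that subpaths of selected paths are selected as well. Let $\Delta(\cP)$ be the infimum of those $\alpha\ge1$ for which, in some metric on $V$, the length of every selected path is at most $\alpha$ times the distance between its ends. Cizma and Linial proved that the maximum $\Delta_n$ of this parameter over $n$-point systems is at most $2\sqrt n$, and is $\Omega(\sqrt n/\log^4 n)$ for infinitely many $n$. They asked to close the gap. We determine $\Delta_n$ up to an additive constant: for every $n\ge2$,
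\[\sqrt{2n/3}-6<\Delta_n\le\sqrt{2n/3}.\]
We also show that among group-invariant systems the maximum lies between $\sqrt{n/2}-3$ and $\sqrt{n/2}$.
\end{abstract}

\section{Introduction}
Consider a routing table that prescribes one path between every two vertices of a graph. It is natural to require that whenever a prescribed path visits $x$ and $y$, it travels between them along the path prescribed for $x$ and $y$. Such a table is a \emph{consistent path system}. Unique shortest paths under positive edge weights have this property, and Bodwin \cite{Bo} characterized the systems that arise in this way. They are a small minority of all consistent systems \cite{CLcount}. The graphs in which every consistent system consists of shortest paths are also very special, see \cite{CLgeo,CCL,LZL}.

Cizma and Linial \cite{CL} proposed to measure how far a consistent system $\cP$ is from consisting of shortest paths. They call $\cP$ \emph{$\alpha$-metric} if some metric $\rho$ on its vertex set satisfies
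\[\sum_{i=1}^k\rho(x_{i-1},x_i)\le\alpha\cdot\rho(x_0,x_k)\qquad\text{for all }(x_0,\dots,x_k)\in\cP,\]
and write $\Delta(\cP)$ for the infimum of such $\alpha\ge1$. Let $\Delta_n$ be the largest value of $\Delta(\cP)$ over consistent systems on $n$ points. The main results of \cite{CL} are that $\Delta_n\le2\sqrt n$, and that for prime $n$ there are translation-invariant systems on $\Z_n$ with $\Delta(\cP)\ge\Omega(\sqrt n/\log^4n)$. To our knowledge these are the best previous bounds. The first open problem in \cite{CL} is to close the gap between them.

We improve both bounds until they differ by a constant. In Section~\ref{sec:upper} we prove that for every $n\ge2$
\[\Delta_n\le\sqrt{2n/3},\]
and in Section~\ref{sec:lower} we give an explicit construction which shows that for every $n\ge2$
\[\Delta_n>\sqrt{2n/3}-6.\]
The same two sections settle the problem within the class of group-invariant systems, to which the examples of \cite{CL} belong. Every system whose symmetries act transitively on its $n$ vertices satisfies $\Delta(\cP)\le\sqrt{n/2}$, and for every $n\ge 2$ some translation-invariant system on $\Z_n$ satisfies $\Delta(\cP)>\sqrt{n/2}-3$. Thus for large $n$ no Cayley graph construction of that kind is extremal.

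Several ingredients come from earlier work. As in \cite{CL}, the upper bound is proved by finding edge weights under which all paths in the system are light and all other paths weigh at least $1$. There the weights are found greedily, whereas we obtain them from the minimax theorem and a local inequality at each vertex. Our one global estimate is a weighted form of the count of branching events of Coppersmith and Elkin \cite{CE}. For the lower bounds we follow \cite{CL} in averaging over translations and in completing a partial system by single edges. The random generating sets used there are replaced by the translates of one L-shaped path.

\section{Definitions and Background}\label{sec:background}
Throughout, $V$ is a set of $n\ge2$ vertices. Paths are simple and are identified with their reversals. A \emph{consistent path system} $\cP$ on $V$ consists of one path $P_{u,v}=P_{v,u}$ for every two distinct $u,v\in V$, such that for distinct $x,y\in P_{u,v}$ the part of $P_{u,v}$ between $x$ and $y$ is $P_{x,y}$. In particular, two members of $\cP$ are either disjoint or meet in a common subpath, possibly a single vertex.

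Since $\Delta(\cP)$ does not depend on an ambient graph, we always work in the graph $G=(V,E)$ formed by the edges that $\cP$ uses. By consistency every edge of $G$ is itself a member of $\cP$. For a metric $\rho$ or a weight function $w$, we write $\rho(P)$ or $w(P)$ for the sum over the edges of the path $P$.

The following notion is the one that underlies \cite[Lemma 3.2]{CL}.

\begin{definition}
A function $w:E\to\mathbb{R}_{\ge0}$ is \emph{separating} for $\cP$ if $w(Q)\ge1$ for every path $Q\notin\cP$ in $G$ with at least one edge. We put
\[\tau(\cP)=\min_{w\text{ separating}}\ \max_{P\in\cP}\ w(P).\]
\end{definition}

A separating function stays separating when its values are truncated at $1$. So the minimum may be taken over the set $K$ of separating functions with values in $[0,1]$, which is a nonempty polytope.

\begin{proposition}\label{prop:tau}
Every consistent path system satisfies $\Delta(\cP)\le\max\{1,\tau(\cP)\}$.
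\end{proposition}
\begin{proof}
Let $w$ attain $\tau(\cP)$, let $\varepsilon>0$, and let $\rho$ be the shortest path metric of the weights $w'=w+\varepsilon$. Then $\rho(P_{u,v})\le w'(P_{u,v})$. If $P_{u,v}$ is a $w'$-shortest path, this gives $\rho(P_{u,v})\le\rho(u,v)$. Otherwise a shortest $uv$-path lies outside $\cP$, so $\rho(u,v)\ge1$, while $\rho(P_{u,v})\le\tau(\cP)+n\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Group Invariant Path Systems}
Let a group $\Gamma$ act on $V$. A system $\cP$ is \emph{$\Gamma$-invariant} if $gP_{x,y}=P_{gx,gy}$ for all $g\in\Gamma$ and all distinct $x,y\in V$. We call $\cP$ \emph{transitive} if it is invariant under some transitive action. The invariant systems on Cayley graphs studied in \cite{CL} are of this kind.

Each of our examples is generated by a single path, by means of the next statement.

\begin{proposition}\label{prop:generate}
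Let $\Gamma$ act on $V$, and let $P$ be a path in the complete graph on $V$. Suppose that for every $g\in\Gamma$ the vertices shared by $P$ and $gP$, if there are any, form a common subpath of the two. Then some $\Gamma$-invariant consistent path system on $V$ contains $P$.
\end{proposition}
\begin{proof}
If $x$ and $y$ lie on a common translate $gP$, let $P_{x,y}$ be the part of $gP$ between them. This does not depend on $g$, since by assumption any two translates that meet do so in a common subpath. For all other pairs let $P_{x,y}$ be the edge $xy$. The resulting system is closed under subpaths and under $\Gamma$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}
This section is devoted to the following two theorems.

\begin{theorem}\label{thm:upper}
Every consistent path system $\cP$ on $n\ge2$ vertices satisfies
\[\Delta(\cP)\le\sqrt{2n/3}.\]
\end{theorem}

\begin{theorem}\label{thm:uppertrans}
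Every transitive consistent path system $\cP$ on $n\ge2$ vertices satisfies
\[\Delta(\cP)\le\sqrt{n/2}.\]
\end{theorem}

In both cases we prove the bound for $\tau(\cP)$. This suffices by Proposition~\ref{prop:tau}, as both bounds are at least $1$. We begin by passing from the heaviest path of $\cP$ to an average path. For $\mu:\cP\to\mathbb{R}_{\ge0}$, viewed as a measure, let
\[f(\mu)=\min_{w\in K}\sum_{P\in\cP}\mu(P)\,w(P).\]
The function $f$ is continuous, concave and positively homogeneous. By von Neumann's minimax theorem, $\tau(\cP)$ is the maximum of $f$ over probability measures. Hence for every $\theta>0$,
\begin{equation}\label{eq:minimax}
\theta\cdot\tau(\cP)=\sup\{f(\mu):\ \mu\text{ is strictly positive and has total mass }\theta\}.
\end{equation}

Fix a strictly positive $\mu$ of total mass $\theta$. For a vertex $v$ and an edge $e\ni v$ define
\[s_v=\mu\{P:v\in P\},\qquad p_e=\mu\{P:e\in P\},\qquad m_{v,e}=s_v-p_e.\]
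Thus $s_v>0$, and $m_{v,e}\ge0$ is the mass of the paths that visit $v$ but miss $e$. A path has at most two edges at $v$, so
\begin{equation}\label{eq:degree}
\sum_{e\ni v}p_e\le2s_v.
\end{equation}
Also, exchanging the order of summation gives
\begin{equation}\label{eq:cost}
f(\mu)\le\sum_{e\in E}p_e\,w(e)\qquad\text{for every separating }w.
\end{equation}
We measure the amount of branching at $v$ by
\[\psi_v=\frac12\sum_{e\ni v}p_e\,m_{v,e}.\]

Consistency enters through two lemmas. The first one, in the spirit of \cite{CE}, says that there is little branching in total.

\begin{lemma}\label{lem:branch}
$\sum_{v\in V}\psi_v\le\theta^2$.
\end{lemma}
\begin{proof}
By definition,
\[2\sum_v\psi_v=\sum_{P,P'\in\cP}\mu(P)\mu(P')\cdot\bigl|\{(v,e):\ v\in e,\ e\in P,\ v\in P',\ e\notin P'\}\bigr|.\]
If $(v,e)$ is counted for $P,P'$, then $e$ is an edge by which $P$ leaves the common subpath $P\cap P'$, and $v$ is its end in that subpath. There are at most two such pairs.
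\end{proof}

The second one says that along a path which is not in $\cP$, much of the mass must turn away.

\begin{lemma}\label{lem:leak}
Let $Q=(x_0,\dots,x_k)\notin\cP$ be a path in $G$, with edges $e_i=x_{i-1}x_i$ and $k\ge2$. For $1\le i\le k-1$ put $M_i=m_{x_i,e_i}+m_{x_i,e_{i+1}}$. Then
\begin{enumerate}[label=(\roman*)]
\item $\sum_{i=1}^{k-1}M_i\ge p_{e_1}+p_{e_k}$,
\item $\sum_{i=1}^{k-1}M_i/s_{x_i}\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\cP$ is closed under subpaths, each $P\in\cP$ misses some edge of $Q$.

If $e_1\in P$ and $e_{i+1}$ is the first edge of $Q$ that $P$ misses, then $1\le i\le k-1$ and $x_i\in P$. Therefore $p_{e_1}\le\sum_{i=1}^{k-1}m_{x_i,e_{i+1}}$. In the same way $p_{e_k}\le\sum_{i=1}^{k-1}m_{x_i,e_i}$, and (i) follows.

For (ii), choose an interior vertex $x_j$ of $Q$ for which $s_{x_j}$ is largest. Given $P\ni x_j$, walk along $Q$ from $x_j$ towards an edge that $P$ misses, and stop just before the first such edge. We stop at an interior vertex $x_i\in P$ such that $P$ misses $e_i$ or $e_{i+1}$. Hence $s_{x_j}\le\sum_iM_i$, and so $\sum_iM_i/s_{x_i}\ge\sum_iM_i/s_{x_j}\ge1$.
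\end{proof}

The weight of an edge will be the sum of two contributions, one from each end. The contributions of $v$ depend on two parameters, which are supplied by an elementary inequality.

\begin{lemma}\label{lem:local}
For all $s>0$ and $\psi\ge0$ there are $a,b\ge0$ such that
\[a\ge2-s,\qquad 2a+b\ge2,\qquad 2as+\frac{2b\psi}{s}\le2+\psi.\]
\end{lemma}
\begin{proof}
We use the inequalities $s(2-s)\le1$ and $2s\le2+s^2/2$. In each of the three cases below, the first two requirements are immediate and we check the third.

If $s\le1$, take $a=2-s$ and $b=0$. Then $2as\le2$.

If $s>1$ and $\psi\ge s^2/2$, take $a=1$ and $b=0$. Then $2as=2s\le2+s^2/2\le2+\psi$.

If $s>1$ and $\psi<s^2/2$, take $a=\max\{0,2-s\}<1$ and $b=2-2a$. Both sides of the third requirement are affine in $\psi$, so it is enough to check it at $\psi=0$ and at $\psi=s^2/2$. There it reads $2as\le2$ and $2s\le2+s^2/2$, respectively.
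\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mu$ be strictly positive, of total mass $\theta$. For each vertex $v$ let $a_v,b_v$ be the numbers that Lemma~\ref{lem:local} gives for $s_v,\psi_v$. Define
\[y_{v,e}=a_v+\Bigl(1+\frac{b_v}{s_v}\Bigr)m_{v,e}\quad(v\in e),\qquad\qquad w(e)=\frac{y_{u,e}+y_{v,e}}{6}\quad(e=uv).\]

We claim that $w$ is separating. A path $Q\notin\cP$ in $G$ cannot be a single edge, so we may use the notation of Lemma~\ref{lem:leak}. For every $v\in e$ we have
\[y_{v,e}\ge a_v+m_{v,e}\ge(2-s_v)+(s_v-p_e)=2-p_e,\]
and we apply this at the two ends of $Q$. At an interior vertex $x_i$ we use $2a_{x_i}+b_{x_i}\ge2$ to get
\[y_{x_i,e_i}+y_{x_i,e_{i+1}}=M_i+2a_{x_i}+b_{x_i}\frac{M_i}{s_{x_i}}\ge M_i+2\min\Bigl\{1,\frac{M_i}{s_{x_i}}\Bigr\}.\]
Adding up,
\[6w(Q)\ge4+\Bigl(\sum_{i=1}^{k-1}M_i-p_{e_1}-p_{e_k}\Bigr)+2\sum_{i=1}^{k-1}\min\Bigl\{1,\frac{M_i}{s_{x_i}}\Bigr\}.\]
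The bracket is nonnegative by Lemma~\ref{lem:leak}(i), and the last sum is at least $1$ by Lemma~\ref{lem:leak}(ii). So $w(Q)\ge1$, as claimed.

Next, \eqref{eq:degree} and Lemma~\ref{lem:local} show that at every vertex
\[\sum_{e\ni v}p_e\,y_{v,e}\le2a_vs_v+2\psi_v+\frac{2b_v\psi_v}{s_v}\le2+3\psi_v.\]
By \eqref{eq:cost} and Lemma~\ref{lem:branch},
\[f(\mu)\le\frac16\sum_v\sum_{e\ni v}p_e\,y_{v,e}\le\frac16\sum_v(2+3\psi_v)\le\frac n3+\frac{\theta^2}2.\]
Now \eqref{eq:minimax} yields $\tau(\cP)\le\frac n{3\theta}+\frac\theta2$, and the choice $\theta=\sqrt{2n/3}$ gives $\tau(\cP)\le\sqrt{2n/3}$.
\end{proof}

For transitive systems all vertices carry the same mass, and simpler weights do better.

\begin{proof}[Proof of Theorem~\ref{thm:uppertrans}]
The function $f$ is concave and invariant under the finite group of symmetries of $\cP$, so averaging $\mu$ over this group does not decrease $f(\mu)$. We may therefore take $\theta=1$ in \eqref{eq:minimax} and consider only invariant $\mu$. Then $s_v=s$ does not depend on $v$.

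The constant function $1/2$ is separating, since every edge belongs to $\cP$. By \eqref{eq:degree} and \eqref{eq:cost} we get $f(\mu)\le\frac12\sum_ep_e\le ns/2$.

The function $w(e)=1-p_e/s$ is separating as well. Indeed, let $Q=(x_0,\dots,x_k)\notin\cP$ have edges $e_i=x_{i-1}x_i$. If $P\in\cP$ visits $x_0$ and $e_i$ is the first edge of $Q$ that it misses, then $x_{i-1}\in P$. Hence $s\le\sum_{i=1}^km_{x_{i-1},e_i}=s\cdot w(Q)$. With this $w$, Lemma~\ref{lem:branch} gives
\[f(\mu)\le\frac1s\sum_ep_e(s-p_e)=\frac1s\sum_v\psi_v\le\frac1s.\]
Multiplying the two estimates gives $f(\mu)^2\le n/2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
We now show that both upper bounds are attained up to an additive constant.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ there is a consistent path system $\cP$ on $n$ vertices with
\[\Delta(\cP)>\sqrt{2n/3}-6.\]
\end{theorem}

\begin{theorem}\label{thm:lowercyclic}
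For every $n\ge2$ there is a $\Z_n$-invariant consistent path system $\cP$ on $\Z_n$ with
\[\Delta(\cP)>\sqrt{n/2}-3.\]
\end{theorem}

The second construction is the simpler one, so we present it first. Think of $\Z_n$ as a toroidal grid with horizontal step $1$ and vertical step $B$. The translates of an L-shaped path in this grid fit together consistently. The ends of the L are far apart, but one additional edge moves an end to within two grid steps of the other.

\begin{lemma}\label{lem:cyclic}
If $k\ge1$ and $n\ge2(k+2)^2-5$, then there is a $\Z_n$-invariant consistent path system $\cP$ on $\Z_n$ with $\Delta(\cP)\ge k$.
\end{lemma}
\begin{proof}
Put $B=k+2$ and $z=(k+1)B-1$, and consider
\[P=(z,\ -k,\dots,-1,\ 0,\ B,2B,\dots,kB).\]
Call $(-k,\dots,0)$ and $(0,B,\dots,kB)$ its horizontal and vertical arms. For the moment regard the vertices as integers. Each positive difference between two of them has a unique expression $i+jB$ with $0\le i<B$. The following table covers all pairs of vertices.
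\[
\begin{array}{l|l}
\text{pair of vertices}&\text{difference }i+jB\\ \hline
\text{both on the horizontal arm}&1\le i\le k,\quad j=0\\
\text{both on the vertical arm}&i=0,\quad1\le j\le k\\
jB\text{ and }-i&1\le i\le k,\quad 1\le j\le k\\
z\text{ and }(k-j)B&i=k+1,\quad0\le j\le k\\
z\text{ and }-i-1&0\le i\le k-1,\quad j=k+1
\end{array}
\]
No difference appears in two rows, and in the last three rows the difference determines the pair. The largest difference is $z+k=(k+2)^2-3<n/2$. In particular $P$ is a simple path in $\Z_n$.

We verify the hypothesis of Proposition~\ref{prop:generate}. Replacing $g$ by $-g$ if needed, it suffices to consider $P$ and $P+g$ for $0<g\le n/2$. Their common vertices correspond to the pairs in $P$ whose difference is $g$ modulo $n$. As all differences are smaller than $n/2$, these are the pairs whose integer difference is $g$. If $g$ is in the first row, the common vertices form the subpath $(-k+i,\dots,0)$ of both paths. If it is in the second row, they form the subpath $(jB,\dots,kB)$ of both paths. In all other cases there is at most one common vertex. So $P$ belongs to a $\Z_n$-invariant consistent system $\cP$.

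Suppose that $\cP$ is $\alpha$-metric with respect to $\rho$, and put
\[T=\sum_{g\in\Z_n}\bigl(\rho(g,g+1)+\rho(g,g+B)\bigr)>0.\]
Each arm has $k$ edges, so $\sum_g\rho(P+g)\ge kT$. On the other hand $z+1=kB+B$, so
\[\rho(z+g,kB+g)\le\rho(z+g,z+g+1)+\rho(kB+g,kB+g+B).\]
Summing over $g$ shows that the distances between the ends of the paths $P+g$ add up to at most $T$. Hence $kT\le\alpha T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowercyclic}]
For $n<13$ the bound is negative, and the system of all single edges will do. Otherwise apply Lemma~\ref{lem:cyclic} with the largest admissible $k$. Then $2(k+3)^2>n$, that is, $k>\sqrt{n/2}-3$.
\end{proof}

To go beyond $\sqrt{n/2}$ we must give up transitivity, and the proof of Theorem~\ref{thm:upper} suggests how. The estimates in Lemma~\ref{lem:local} are tight at $(s,\psi)=(1,0)$ and at $(s,\psi)=(2,2)$. These values describe a vertex in the middle of a line of unit mass and a crossing of two such lines. We therefore subdivide every edge of the grid. This triples the number of vertices and doubles the length of the L, while its ends can still be brought within two steps of each other.

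\begin{lemma}\label{lem:subdivided}
If $k\ge2$ and $n\ge6(k+1)^2-9$, then there is a consistent path system $\cP$ on $n$ vertices with $\Delta(\cP)\ge2k-2$.
\end{lemma}
\begin{proof}
Put $B=k+1$ and $N=2k^2+4k-1$, so that $3N=6(k+1)^2-9\le n$. Let $V$ consist of vertices $c_i,h_i,v_i$ for $i\in\Z_N$, and $n-3N$ further vertices. The group $\Z_N$ acts by adding to the indices, and it fixes the further vertices. We picture $h_i$ as the midpoint between $c_i$ and $c_{i+1}$, and $v_i$ as the midpoint between $c_i$ and $c_{i+B}$.

Let $L$ be the union of the horizontal arm
\[(h_{-k},c_{-k+1},h_{-k+1},\dots,c_{-1},h_{-1},c_0)\]
and the vertical arm
\[(c_0,v_0,c_B,v_B,\dots,c_{(k-1)B},v_{(k-1)B}).\]
We traverse $L$ from $h_{-k}$ to $v_{(k-1)B}$ and extend it by one edge at each end (see Figure~\ref{fig:L}):
\[P=(h_{kB-1},\ L,\ v_{-k}).\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
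\draw[step=2,gray!40] (-6.6,-0.6) grid (0.6,6.6);
\draw[line width=1.8pt] (-1,6)--(-5,0)--(0,0)--(0,5)--(-6,1);
\draw[line width=1.4pt,dashed,red] (-1,6)--(0,6)--(0,5);
\draw[line width=1.4pt,dashed,red] (-5,0)--(-6,0)--(-6,1);
\foreach \x/\y in {-6/0,-4/0,-2/0,0/0,0/2,0/4,0/6}{\fill (\x,\y) circle (4pt);}
\foreach \x/\y in {-5/0,-3/0,-1/0,0/1,0/3,0/5,-1/6,-6/1}{\filldraw[fill=white] (\x,\y) circle (4pt);}
\node[below right] at (0,0) {$c_0$};
\node[below=3pt] at (-5,0) {$h_{-k}$};
\node[below left] at (-6,0) {$c_{-k}$};
\node[left=3pt] at (-6,1) {$v_{-k}$};
\node[right=3pt] at (0,5) {$v_{(k-1)B}$};
\node[above right] at (0,6) {$c_{kB}$};
\node[above=3pt] at (-1.2,6) {$h_{kB-1}$};
\end{tikzpicture}
\caption{The path $P$ for $k=3$ (solid) and the two shortcuts (dashed).}
\label{fig:L}
\end{figure}

\emph{Consistency.} A translation preserves the letters $c,h,v$, so only pairs of vertices of $P$ with the same letter matter. Regard the indices as integers, and write the positive difference between the indices of such a pair as $i+jB$ with $0\le i<B$. The possibilities are as follows.
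\[
\begin{array}{l|l}
\text{pair with the same letter}&\text{difference }i+jB\\ \hline
\text{both on the horizontal arm}&1\le i\le k-1,\quad j=0\\
\text{both on the vertical arm}&i=0,\quad1\le j\le k-1\\
c_{jB}\text{ and }c_{-i}&1\le i\le k-1,\quad 1\le j\le k-1\\
h_{kB-1}\text{ and }h_{-i-1}&0\le i\le k-1,\quad j=k\\
v_{jB}\text{ and }v_{-k}&i=k,\quad0\le j\le k-1
\end{array}
\]
Again no difference appears in two rows, and in the last three rows the difference determines the pair. The largest difference is $kB+k-1=(N-1)/2$. So $P$ is simple, and for $0<g\le(N-1)/2$ the common vertices of $P$ and $P+g$ correspond to the pairs in the table whose difference is exactly $g$. For $g$ in the first row they form the common subpath $(h_{-k+i},\dots,c_0)$. For $g$ in the second row they form the common subpath $(c_{jB},\dots,v_{(k-1)B})$. Otherwise there is at most one common vertex. By Proposition~\ref{prop:generate}, $P$ belongs to a $\Z_N$-invariant consistent system $\cP$ on $V$.

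\emph{The bound on $\Delta$.} Suppose that $\cP$ is $\alpha$-metric with respect to $\rho$. The edges of the subdivided grid fall into four orbits, whose total lengths are
\[T_1=\sum_i\rho(c_i,h_{i-1}),\quad T_2=\sum_i\rho(c_i,v_{i-B}),\quad T_3=\sum_i\rho(c_i,h_i),\quad T_4=\sum_i\rho(c_i,v_i),\]
with all sums over $\Z_N$. Let $T=T_1+T_2+T_3+T_4>0$. The path $L$ has $k$, $k-1$, $k-1$ and $k$ edges in these orbits, respectively. Thus
\[\sum_{g\in\Z_N}\rho(L+g)\ge(k-1)T.\]

The subpath $(h_{kB-1},L)$ of $P$ has ends $h_{kB-1}$ and $v_{(k-1)B}$. These are joined through $c_{kB}$ by one edge of the first orbit and one of the second. Apply the $\alpha$-metric condition and the triangle inequality to each translate of this subpath, and sum. The result is
\[(k-1)T\le\alpha(T_1+T_2).\]
Likewise, the subpath $(L,v_{-k})$ has ends $h_{-k}$ and $v_{-k}$. These are joined through $c_{-k}$ by one edge of the third orbit and one of the fourth, so
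\[(k-1)T\le\alpha(T_3+T_4).\]
Adding the last two inequalities gives $\alpha\ge2k-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $n<45$ the bound is negative. Otherwise apply Lemma~\ref{lem:subdivided} with the largest admissible $k$. Then $6(k+2)^2>n$, so $2k+4>\sqrt{2n/3}$ and $2k-2>\sqrt{2n/3}-6$.
\end{proof}

\section{Open Questions}
Theorems~\ref{thm:upper} and~\ref{thm:lower} leave only the constant term of $\Delta_n$ undetermined.

\begin{open}
Does $\sqrt{2n/3}-\Delta_n$ converge? Must every system with $\Delta(\cP)=(1-o(1))\sqrt{2n/3}$ resemble the one in Lemma~\ref{lem:subdivided}, with about $n/3$ crossings and $2n/3$ midpoints?
\end{open}

In both of our constructions the translates of $P$ form a graph of bounded degree. However, the completion in Proposition~\ref{prop:generate} may add many edges.

\begin{open}
How large can $\Delta(\cP)$ be when all the paths of $\cP$ lie in an $n$-vertex graph of bounded degree? In a planar graph?
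\end{open}

\end{document}
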